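\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A sharp fibration theorem for Lipschitz quotient maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an $L$-Lipschitz and $c$-co-Lipschitz map from an Alexandrov space with curvature bounded below to a Riemannian manifold. Proper maps of this kind are known to be fibrations when $L/c$ is very close to $1$. We show that $f$ is a Hurewicz fibration whenever $L/c<\sqrt2$, and that the constant $\sqrt2$ is optimal. We deduce that, for every $n$, a Lipschitz quotient map of $\R^n$ to itself with $L/c<\sqrt2$ is a bilipschitz homeomorphism. The proof uses the gradient flow of a Moreau envelope.
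\end{abstract}
\maketitle

\section{Introduction}

A map $f$ between metric spaces is an \emph{$(L,c)$-quotient map} if it is $L$-Lipschitz and $f(B(x,s))\supseteq B(f(x),cs)$ for all points $x$ and all $s>0$. Riemannian submersions of complete manifolds are examples, with $L=c=1$. This note determines how large $L/c$ can become before such a map may fail to be a fibration.

\begin{thm}\label{main}
Let $X$ be an $m$-dimensional Alexandrov space with curvature bounded below. Let $N$ be a complete connected Riemannian manifold of dimension $n\ge1$. If $f:X\to N$ is an $(L,c)$-quotient map with
$$L<\sqrt2\,c,$$
then the following hold.
\begin{enumerate}
\item The map $f$ is a Hurewicz fibration.
\item Every fiber is a neighborhood retract of $X$ and has topological dimension at most $m-n$.
\item If $m=n$, then $f$ is a locally bilipschitz covering map.
\end{enumerate}
For all $m>n\ge1$ the constant is optimal. Conclusion \textup{(1)} fails for a map $\R^m\to\R^n$ with $L=\sqrt2\,c$, and it fails for maps between closed Riemannian manifolds with $L/c$ arbitrarily close to $\sqrt2$.
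\end{thm}

Quotient maps with $L/c$ near $1$ arise in the theory of collapse \cite{Ya}. For proper maps with $L/c$ below an explicit constant a few percent larger than $1$, Rong and Xu \cite{RX} constructed neighborhood retractions onto the fibers. The homotopy lifting property in this range is proved in \cite{XY}. For real valued functions on the plane, Maleva \cite{Ma2} found the sharp bound on the number of components of a level set, answering a question from \cite{Ra}. We know of no earlier sharp result in higher dimensions.

The three conclusions of Theorem \ref{main} come from one statement, which says that points can be moved continuously from one fiber to another. The extension property it requires holds below the injectivity radius of a Riemannian manifold (see Section \ref{quot}).

\begin{prop}\label{slice}
For each $L\in[1,\sqrt2)$ there are constants $\varepsilon,\rho,C>0$ with the following property. Let $X$ be an Alexandrov space with curvature bounded below by $-\kappa^2$, or a Hilbert space, in which case put $\kappa=0$. Let $Y$ be a metric space and $f:X\to Y$ an $(L,1)$-quotient map. Let $0<r\le\infty$, with $r\le\rho/\kappa$ if $\kappa>0$, and suppose that geodesics from $V\subseteq Y$ extend to length $r$. Then on the set
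$$W=\{(x,y)\in X\times V:\ d(f(x),y)<\varepsilon r\}$$
there is a continuous map $\Phi:W\to X$ such that
$$f(\Phi(x,y))=y\qquad\text{and}\qquad |x\,\Phi(x,y)|\le C\,d(f(x),y).$$
\end{prop}

\noindent Here $|xx'|$ is the distance in $X$, and $d$ is the distance in $Y$. The inequality forces $\Phi(x,f(x))=x$.

None of the constants depends on a dimension. For linear spaces the proposition gives a global result.

\begin{thm}\label{linear}
Let $f:X\to Y$ be an $(L,c)$-quotient map from a Hilbert space to a Banach space, with $L<\sqrt2\,c$. Then $f$ is a Hurewicz fibration with contractible fibers, and each point of $X$ lies in the image of a continuous right inverse of $f$. If $\dim X=\dim Y<\infty$, then $f$ is a homeomorphism and
$$c\,|x-x'|\le\|f(x)-f(x')\|\le L\,|x-x'|\qquad\text{for all }x,x'\in X.$$
\end{thm}

Theorem \ref{linear} bears on a problem going back to Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite{BJLPS}: must a Lipschitz quotient map $\R^n\to\R^n$ have discrete fibers? (See also \cite{Ra,HM}.) The answer is yes for $n=2$ \cite{BJLPS,JLPS}, and in the plane $L<2c$ implies injectivity \cite{Ma1}. For $n\ge3$, the positive results we know of require $L/c$ to be close to $1$ \cite{Ma1,XY}. Theorem \ref{linear} gives a positive answer in all dimensions when $L<\sqrt2\,c$. Similarly, Cs\"ornyei \cite{Cs} constructed a Lipschitz quotient map $\R^3\to\R^2$ with a fiber containing a plane, and Theorem \ref{main}(2) rules this out when $L<\sqrt2\,c$.

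We do not claim that $\sqrt2$ is optimal when $m=n$. The winding map $(z,v)\mapsto(z^2/|z|,v)$ of $\mathbb C\times\R^{n-2}$ has $L=2c$ and is not injective, so for $n\ge3$ the threshold for injectivity lies in $[\sqrt2,2]$. Among maps of bounded length distortion, which are already discrete, it equals $2$ \cite{KLT}. We also do not decide whether the fibrations in Theorem \ref{main} are locally trivial.

The idea of reaching a fiber by a gradient flow is taken from \cite{RX}, where distance functions are used. We use instead the Moreau envelope of a negative multiple of $d(f(\cdot),y)^2$, a regularization familiar from \cite{LL}. It satisfies a gradient inequality of \L ojasiewicz type throughout the range $L<\sqrt2\,c$.

\section{Preliminaries}

Alexandrov spaces are complete, connected and finite dimensional, and may have boundary; see \cite{BGP,AKP}. Their Hausdorff dimension equals their dimension. Balls are open and geodesics have unit speed.

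\subsection{Quotient maps}\label{quot}

After rescaling the target we may take $c=1$, and we may always assume $L\ge1$. An $(L,1)$-quotient map $f:X\to Y$ is open and surjective, and
\begin{equation}\label{colip}
\dist\big(x,f^{-1}(w)\big)\le d(f(x),w)\qquad\text{for all }x\in X,\ w\in Y.
\end{equation}

We say that \emph{geodesics from $V\subseteq Y$ extend to length $r$} if, whenever $y\in V$, $w\in Y$ and $0<d(y,w)\le t<r$, there is a point $w'\in Y$ with
$$d(y,w')=t\qquad\text{and}\qquad d(w,w')=t-d(y,w).$$
In a complete Riemannian manifold this holds when the injectivity radius is at least $r$ at each point of $V$. In a Banach space it holds with $V=Y$ and $r=\infty$.

\subsection{Gradient curves}

Let $X$ be as in Proposition \ref{slice}. A locally Lipschitz function $h$ is \emph{$\lambda$-concave} if $t\mapsto h(\gamma(t))-\lambda t^2/2$ is concave for every geodesic $\gamma$ in its domain. By triangle comparison, the function $x\mapsto|ax|^2$ is $\lambda$-concave on the closed ball of radius $R$ about $a$, with $\lambda=2\kappa R\coth(\kappa R)$. If $\kappa=0$, it is $2$-concave on all of $X$.

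We need the following standard theorem. See \cite[Secs.~1--2]{Pet} or \cite{AKP} for Alexandrov spaces, and \cite{Br} for Hilbert spaces.

\begin{thm}\label{flow}
Let $h:X\to\R$ be $\lambda$-concave. At each $x\in X$ there is a unique tangent vector $\nabla h(x)$ such that $d_xh(\nabla h(x))=|\nabla h(x)|^2$ and $d_xh(v)\le\langle\nabla h(x),v\rangle$ for all tangent vectors $v$. From each point starts a unique locally Lipschitz curve $\alpha:[0,\infty)\to X$ whose right derivative is $\nabla h(\alpha(t))$ for every $t$. For almost every $t$, its speed is $|\nabla h(\alpha(t))|$ and $(h\circ\alpha)'(t)=|\nabla h(\alpha(t))|^2$.
\end{thm}

The curve $\alpha$ is called a gradient curve of $h$. If $\xi$ is the initial direction of a geodesic from $x$ to $z$, then concavity gives
\begin{equation}\label{tangent}
h(z)\le h(x)+\langle\nabla h(x),\xi\rangle\,|xz|+\tfrac\lambda2|xz|^2.
\end{equation}
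The next estimate is also standard \cite[Sec.~2]{Pet}. We give the short proof of the form we use.

\begin{lem}\label{stable}
Let $\lambda\ge0$, and let $\alpha_1,\alpha_2$ be gradient curves of $\lambda$-concave functions $h_1,h_2$. Suppose that $|h_1-h_2|\le\eta$ on both curves. Then $\ell(t)=|\alpha_1(t)\alpha_2(t)|$ satisfies
$$\ell(t)^2\le e^{2\lambda t}\big(\ell(0)^2+4\eta t\big).$$
\end{lem}

\begin{proof}
Consider a time at which $\ell$ is positive and differentiable. Join $\alpha_1(t)$ to $\alpha_2(t)$ by a geodesic, and let $\xi_i$ be its inward direction at $\alpha_i(t)$. The first variation inequality, applied to the distances from its midpoint, gives
$$\ell'\le-\langle\nabla h_1,\xi_1\rangle-\langle\nabla h_2,\xi_2\rangle.$$
Using \eqref{tangent} at both ends, we obtain
$$\ell\ell'\le h_1(\alpha_1)-h_1(\alpha_2)+h_2(\alpha_2)-h_2(\alpha_1)+\lambda\ell^2\le2\eta+\lambda\ell^2.$$
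So $(\ell^2)'\le2\lambda\ell^2+4\eta$ almost everywhere, and Gronwall's inequality applies.
\end{proof}

\subsection{Fibrations and dimension}\label{topology}

A Hurewicz fibration is a map with the homotopy lifting property for all spaces. We write $\dim$ for topological dimension and $\mathcal H^s$ for Hausdorff measure. Four classical facts will be used.

\smallskip
(a) A map to a metrizable space is a Hurewicz fibration if it is one over each member of an open cover \cite{Hu}.

(b) If $f$ is a Lipschitz map from a metric space $X$ to a complete Riemannian $n$-manifold, $s\ge0$, and $\mathcal H^{s+n}(X)=0$, then $\mathcal H^s(f^{-1}(y))=0$ for almost every $y$ \cite[2.10.25]{Fe}.

(c) A separable metric space with zero $\mathcal H^{j+1}$ measure has dimension at most $j$ \cite[Ch.~VII]{HW}.

(d) Let $K$ be a compact metric space. Suppose that for every $\eta>0$ there is a continuous map from $K$ to a separable metric space of dimension at most $j$ whose fibers have diameter less than $\eta$. Then $\dim K\le j$. Moreover, a separable metric space that is a countable union of compact sets of dimension at most $j$ has dimension at most $j$ \cite[Ch.~1]{En}.

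\section{The Proof}

We first prove Proposition \ref{slice}, then deduce the two theorems, and finish with the examples.

\medskip
\noindent\emph{Proof of Proposition \ref{slice}.}
Because $1\le L<\sqrt2$, we can fix a number $\theta$ with
$$\frac12<\theta<\frac1{L^2}.$$
This is the only use of the hypothesis on $L$. Put
$$A=\frac{\theta}{1-\theta},\qquad B=\frac{\theta}{1-\theta L^2},\qquad M=\frac1{1-L\sqrt\theta},\qquad\delta=\frac{A-1}{2A}.$$
The lower bound on $\theta$ gives $A>1$ and $\delta>0$. The upper bound makes $B$ and $M$ finite and positive. Choose $\rho>0$ so small that $4\rho\coth(2\rho)\le1+A$, and set
$$\varepsilon=(1-\theta)\sqrt{\theta/B},\qquad C=2\sqrt B/\delta.$$
Let $\lambda=4\kappa r\coth(2\kappa r)$ if $\kappa>0$, and $\lambda=2$ if $\kappa=0$. In both cases $\lambda\le1+A$.

For $y\in V$ define functions on $X$ by
$$u_y(x)=\min\{d(f(x),y),\,r\},\qquad H_y(x)=\sup_{a\in X}\big(\theta\,u_y(a)^2-|xa|^2\big),\qquad h_y=-H_y.$$
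The function $u_y$ is $L$-Lipschitz, and $|u_y-u_{y'}|\le d(y,y')$. The point $\Phi(x,y)$ will be the limit of the gradient curve of $h_y$ that starts at $x$.

\begin{lem}\label{size}
For all $x\in X$ we have $\theta\,u_y(x)^2\le H_y(x)\le B\,u_y(x)^2$. If $u_y(x)<(1-\theta)r$, then
$$H_y(x)\ge A\,u_y(x)^2.$$
\end{lem}

\begin{proof}
Write $u=u_y(x)$. Taking $a=x$ gives $H_y(x)\ge\theta u^2$. Since $u_y$ is $L$-Lipschitz,
$$H_y(x)\le\max_{s\ge0}\big(\theta(u+Ls)^2-s^2\big)=\frac{\theta u^2}{1-\theta L^2}=Bu^2.$$

The last claim is trivial for $u=0$, so assume $0<u<(1-\theta)r$. Then $u=d(f(x),y)$, and $t=u/(1-\theta)$ is less than $r$. The extension property gives $w'\in Y$ with $d(y,w')=t$ and $d(f(x),w')=t-u=\theta t$. On $f^{-1}(w')$ we have $u_y=t$. By \eqref{colip}, this fiber is at distance at most $\theta t$ from $x$. Hence
$$H_y(x)\ge\theta t^2-\theta^2t^2=Au^2.\qedhere$$
\end{proof}

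In particular $h_y\le0$, with equality exactly on $f^{-1}(y)$.

\begin{lem}\label{concave}
The function $h_y$ is locally Lipschitz and $\lambda$-concave on $X$. For $y,y'\in V$ and $x\in X$,
$$|h_y(x)-h_{y'}(x)|\le2M\big(u_y(x)+d(y,y')\big)\,d(y,y').$$
\end{lem}

\begin{proof}
Call $a$ \emph{relevant} for $(x,y)$ if $|xa|^2\le\theta\,u_y(a)^2$. The point $x$ is relevant, so the supremum defining $H_y(x)$ may be taken over relevant points. A relevant point satisfies
$$u_y(a)\le u_y(x)+L|xa|\le u_y(x)+L\sqrt\theta\,u_y(a).$$
Therefore
\begin{equation}\label{relevant}
|xa|\le u_y(a)\le\min\{r,\,M u_y(x)\}.
\end{equation}

Let $D\subseteq X$ be a ball of radius $\min\{1,r/2\}$. Let $S$ be the set of points relevant for $(x,y)$ for at least one $x\in D$. By \eqref{relevant}, $S$ is bounded, and $|ax|\le2r$ for all $a\in S$ and $x\in D$. On $D$ we have
$$h_y(x)=\inf_{a\in S}\big(|ax|^2-\theta\,u_y(a)^2\big).$$
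The functions in this infimum are uniformly Lipschitz and $\lambda$-concave on $D$, so $h_y$ has both properties on $D$. Concavity along a geodesic is a local condition. Thus $h_y$ is $\lambda$-concave on $X$.

Finally, let $a$ be relevant for $(x,y)$. By \eqref{relevant},
$$\theta\,u_y(a)^2-\theta\,u_{y'}(a)^2\le2u_y(a)\,d(y,y')\le2Mu_y(x)\,d(y,y').$$
Taking the supremum gives $H_y(x)-H_{y'}(x)\le2Mu_y(x)\,d(y,y')$. Now exchange $y$ and $y'$, and use $u_{y'}(x)\le u_y(x)+d(y,y')$.
\end{proof}

Define
$$U_y=\{x\in X:\ H_y(x)<\theta(1-\theta)^2r^2\},$$
so that $U_y=X$ when $r=\infty$. By Lemma \ref{size} and the choice of $\varepsilon$, this set contains every $x$ with $d(f(x),y)<\varepsilon r$. The same lemma shows that $u_y<(1-\theta)r$ on $U_y$. Hence
\begin{equation}\label{onU}
u_y(x)=d(f(x),y)\quad\text{and}\quad H_y(x)\ge A\,u_y(x)^2\qquad\text{for }x\in U_y.
\end{equation}
The next lemma is the central step. It plays the inequality $A>1$ against the concavity of $h_y$.

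\begin{lem}\label{slope}
On $U_y$ we have $|\nabla h_y|\ge\delta\sqrt{H_y}$.
\end{lem}

\begin{proof}
Let $x\in U_y$, and write $u=u_y(x)$ and $H=H_y(x)$. We may assume $H>0$. For any $z\in f^{-1}(y)$ we have $h_y(z)=0$, so \eqref{tangent} gives
$$H\le|\nabla h_y(x)|\,|xz|+\tfrac\lambda2|xz|^2.$$
By \eqref{colip}, the infimum of $|xz|$ over these points is at most $u$. Together with \eqref{onU} and $\lambda\le1+A$, this yields
$$|\nabla h_y(x)|\,u\ \ge\ H-\frac\lambda2u^2\ \ge\ \Big(1-\frac{1+A}{2A}\Big)H\ =\ \delta H.$$
Since $u\le\sqrt{H/A}\le\sqrt H$, the lemma follows.
\end{proof}

For $(x,y)\in W$, let $\alpha_{x,y}$ be the gradient curve of $h_y$ starting at $x$.

\begin{lem}\label{length}
For every $t\ge0$, the restriction of $\alpha_{x,y}$ to $[t,\infty)$ has length at most
$$C\,e^{-\delta^2t/2}\,d(f(x),y).$$
The curve converges to a point of $f^{-1}(y)$.
\end{lem}

\begin{proof}
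Put $H(t)=H_y(\alpha_{x,y}(t))$. By Theorem \ref{flow}, $H'=-|\nabla h_y|^2$ almost everywhere. So $H$ is nonincreasing and the curve stays in $U_y$. Lemma \ref{slope} gives $H'\le-\delta^2H$. Combining this with Lemma \ref{size}, we get
$$H(t)\le e^{-\delta^2t}\,B\,d(f(x),y)^2.$$
As long as $H>0$, the speed of the curve is, almost everywhere,
$$|\nabla h_y|\le\frac{|\nabla h_y|^2}{\delta\sqrt H}=-\frac2\delta\,\big(\sqrt H\,\big)'.$$
If $H$ reaches $0$, the curve is at a maximum of $h_y$ and remains there. Its length after time $t$ is therefore at most $(2/\delta)\sqrt{H(t)}$, which gives the stated bound. By completeness the curve has a limit. At the limit $H_y=0$, so the limit lies in $f^{-1}(y)$.
\end{proof}

Set $\Phi(x,y)=\lim_{t\to\infty}\alpha_{x,y}(t)$. Lemma \ref{length} gives both required properties, and only continuity is left.

Let $(x_j,y_j)\to(x,y)$ in $W$. By Lemma \ref{length}, the curves $\alpha_{x_j,y_j}$ and $\alpha_{x,y}$ all lie in one bounded set. On this set $h_{y_j}\to h_y$ uniformly, by Lemma \ref{concave}. Lemma \ref{stable} then shows that $\alpha_{x_j,y_j}(t)\to\alpha_{x,y}(t)$ for each fixed $t$. Using Lemma \ref{length} for the two tails, we obtain
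$$\limsup_{j\to\infty}|\Phi(x_j,y_j)\,\Phi(x,y)|\le2C\,e^{-\delta^2t/2}\,d(f(x),y).$$
Letting $t\to\infty$ proves that $\Phi$ is continuous. \qed

\medskip
With the map $\Phi$ in hand, the remaining arguments are topological.

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(1)--(3)}]
Normalize so that $c=1\le L$, and fix $y_0\in N$. Choose a finite $r>0$ that is allowed in Proposition \ref{slice} and is at most the injectivity radius at each point of $B(y_0,1)$. Put
$$\sigma=\min\{1,\ \varepsilon r/(3L)\},\qquad V=B(y_0,\sigma).$$
The proposition gives a map $\Phi$ whose domain contains $f^{-1}(V)\times V$.

(1) Let $G:T\times[0,1]\to V$ be a homotopy, and let $g:T\to X$ be a lift of $G(\cdot,0)$. Then
$$(\tau,t)\longmapsto\Phi\big(g(\tau),G(\tau,t)\big)$$
is a lift of $G$ that starts at $g$. So $f$ is a Hurewicz fibration over $V$. Since $y_0$ was arbitrary, fact (a) of Section \ref{topology} finishes the proof.

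(2) The map $\Phi(\cdot,y_0)$ retracts $f^{-1}(V)$ onto $f^{-1}(y_0)$. Because $f$ is Lipschitz and onto, $m\ge n$. We have $\mathcal H^{m+1}(X)=0$, so facts (b) and (c) provide points $y_j\to y_0$ in $V$ with $\dim f^{-1}(y_j)\le m-n$.

Let $K\subseteq f^{-1}(y_0)$ be compact. The map $\Phi(\cdot,y_j):K\to f^{-1}(y_j)$ moves each point by at most $C\,d(y_0,y_j)$. Its fibers therefore have diameter at most $2C\,d(y_0,y_j)$, which tends to $0$. By fact (d), $\dim K\le m-n$. The fiber $f^{-1}(y_0)$ is a countable union of compact sets, so it too has dimension at most $m-n$.

(3) Suppose $m=n$. By (2), every path in a fiber is constant. Let $y\in V$, and let $p,q\in f^{-1}(y)$ satisfy $|pq|<3\sigma$. A geodesic $\gamma$ from $p$ to $q$ has $d(f(\gamma(t)),y)<3L\sigma\le\varepsilon r$. So $t\mapsto\Phi(\gamma(t),y)$ is defined, and it is a path in $f^{-1}(y)$ from $p$ to $q$. Hence $p=q$. In other words, distinct points in a fiber over $V$ are at least $3\sigma$ apart.

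It follows that the open sets
$$O_p=B(p,\sigma)\cap f^{-1}(V),\qquad p\in f^{-1}(y_0),$$
are disjoint, and that $f$ is injective on each of them. By \eqref{colip}, they cover $f^{-1}(V)$ and each is mapped onto $V$. As $f$ is open, $V$ is evenly covered.

Lastly, let $x,x'\in O_p$ with $d(f(x),f(x'))<\sigma$. Any point in the fiber of $x'$ at distance less than $\sigma$ from $x$ is at distance less than $3\sigma$ from $x'$, and so equals $x'$. Now \eqref{colip} gives $|xx'|\le d(f(x),f(x'))$. Thus $f$ is locally bilipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Normalize so that $c=1\le L$. Apply Proposition \ref{slice} with $V=Y$ and $r=\infty$, so that $\Phi$ is defined on all of $X\times Y$. Homotopies lift by the formula used above. The map $\Phi(\cdot,y)$ retracts $X$ onto $f^{-1}(y)$, so this fiber is contractible. For any $x\in X$, the map $s=\Phi(x,\cdot)$ is a continuous right inverse of $f$ with $s(f(x))=x$.

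The map $s$ is injective. Its image is the set of fixed points of $s\circ f$, which is closed. If $\dim X=\dim Y<\infty$, the image is also open, by invariance of domain. Then $s$ is onto and $f=s^{-1}$. All fibers are now single points, and the lower Lipschitz bound is \eqref{colip}.
\end{proof}

\begin{proof}[Proof that the constant in Theorem \ref{main} is optimal]
Let $m>n\ge1$. Write $\R^m=\R^2\times\R^{n-1}\times\R^{m-n-1}$, and define
$$F(x_1,x_2,v,w)=\big(|x_1|-|x_2|,\ v\big)\in\R^n.$$
This map is $\sqrt2$-Lipschitz. Its first coordinate can be raised by any $s>0$ by increasing $|x_1|$ by $s$, and lowered by $s$ by increasing $|x_2|$ by $s$. So $F$ is a $(\sqrt2,1)$-quotient map. The fiber over $0$ is path connected, while the fiber over $(1,0)$ has two components. The fibers of a Hurewicz fibration over a path connected base are homotopy equivalent, so $F$ is not a fibration.

To obtain closed examples we first smooth $|x_1|-|x_2|$ away from the origin. For small $\eta>0$ put
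$$P=\sqrt{x_1^2+\eta x_2^2},\qquad Q=\sqrt{x_2^2+\eta x_1^2},\qquad\varphi=P-Q.$$
Away from the origin,
$$\nabla\varphi=\Big(\frac{x_1}{P},-\frac{x_2}{Q}\Big)+\Big(-\frac{\eta x_1}{Q},\frac{\eta x_2}{P}\Big).$$
The first vector has length between $(1+\eta)^{-1/2}$ and $\sqrt2$. The second has length at most $\sqrt{2\eta}$. Hence
$$c_\eta\le|\nabla\varphi|\le L_\eta,\qquad\text{where}\quad c_\eta=(1+\eta)^{-1/2}-\sqrt{2\eta},\quad L_\eta=\sqrt2+\sqrt{2\eta}.$$
The four coordinate half-axes are gradient lines of $\varphi$. The function increases outward along the $x_1$-axis and decreases outward along the $x_2$-axis.

Let $\nu=(P+Q)/(1-\eta)$ and $\Psi(x)=\nu(x)\,x$. Then $\Psi$ is a homeomorphism of $\R^2$ and a diffeomorphism away from $0$. Since $\varphi=(x_1^2-x_2^2)/\nu$ is homogeneous of degree one,
$$\varphi(\Psi(x))=x_1^2-x_2^2.$$

Let $\Sigma\to\R^2/\mathbb Z^2$ be a double cover branched over two points, and let $f:\Sigma\to\R/\mathbb Z$ be its first coordinate. The critical points of $f$ are the two ramification points. Near each there is a chart in which $f=x_1^2-x_2^2$ up to a constant. Replace these two charts by their compositions with $\Psi$. This gives a smooth closed surface, still denoted $\Sigma$, on which $f$ equals $\varphi$ up to a constant near the two special points. Elsewhere $f$ is smooth and has no critical point.

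Choose a Riemannian metric $g_0$ on $\Sigma$ that is Euclidean in the new charts near the special points. Choose a smooth cutoff $0\le\chi\le1$ that is supported in these Euclidean regions and equals $1$ near the special points. Give $\Sigma$ the smooth metric
$$g=\big(\chi+(1-\chi)\,|df|_{g_0}\big)^2g_0.$$
Where $\chi=0$ we have $|df|_g=1$. On the support of $\chi$, the value of $|df|_g$ lies between $|df|_{g_0}$ and $1$. Thus $c_\eta\le|df|_g\le L_\eta$ away from the special points, and $f$ is $L_\eta$-Lipschitz.

From any point, follow the gradient of $f$ at unit speed. On meeting a special point, leave it along the $x_1$-axis. This gives a curve, defined for all time, along which $f$ advances around the circle at rate at least $c_\eta$. The negative gradient and the $x_2$-axis give a similar curve in the opposite sense. So $f$ is an $(L_\eta,c_\eta)$-quotient map. The same holds for
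$$\Sigma\times T^{n-1}\times T^{m-n-1}\longrightarrow(\R/\mathbb Z)\times T^{n-1},\qquad(x,v,w)\longmapsto(f(x),v),$$
where the tori are flat and the metrics are products.

Each component of a regular fiber of this map is a torus. A singular fiber has a component that is the product of a torus and a finite four-valent graph with at least one vertex. Its fundamental group is not abelian. So the map is not a fibration, while $L_\eta/c_\eta\to\sqrt2$ as $\eta\to0$.
\end{proof}

\begin{rmk}\upshape
Some hypothesis on the domain is needed even when $L=c$. If $\R^2$ carries the $\ell^1$ norm, then $|x_1|-|x_2|$ is a $(1,1)$-quotient map onto $\R$, and it is not a fibration.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov geometry: foundations}, Graduate Studies in Mathematics 236, Amer. Math. Soc., 2024.

\bibitem{BJLPS} S. Bates, W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, \emph{Affine approximation of Lipschitz functions and nonlinear quotients}, Geom. Funct. Anal. 9 (1999), 1092--1127.

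\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no. 2, 1--58.

\bibitem{Cs} M. Cs\"ornyei, \emph{Can one squash a space into the plane without squashing?}, Geom. Funct. Anal. 11 (2001), 933--952.

\bibitem{En} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Hu} W. Hurewicz, \emph{On the concept of fiber space}, Proc. Nat. Acad. Sci. U.S.A. 41 (1955), 956--961.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.

\bibitem{HM} R. Hutchins and O. Maleva, \emph{On the structural decomposition of planar Lipschitz quotient mappings}, arXiv:2305.12874.

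\bibitem{JLPS} W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, \emph{Uniform quotient mappings of the plane}, Michigan Math. J. 47 (2000), 15--31.

\bibitem{KLT} A. Kauranen, R. Luisto and V. Tengvall, \emph{On BLD-mappings with small distortion}, Complex Anal. Synerg. 7 (2021).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{Ma1} O. Maleva, \emph{Lipschitz quotient mappings with good ratio of constants}, Mathematika 49 (2002), 159--165.

\bibitem{Ma2} O. Maleva, \emph{Components of level sets of uniform co-Lipschitz functions on the plane}, Proc. Amer. Math. Soc. 133 (2005), 841--850.

\bibitem{Pet} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surveys in Differential Geometry XI, Int. Press, 2007, 137--201.

\bibitem{Ra} B. Randrianantoanina, \emph{On the structure of level sets of uniform and Lipschitz quotient mappings from $\R^n$ to $\R$}, Geom. Funct. Anal. 13 (2003), 1329--1358.

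\bibitem{RX} X. Rong and S. Xu, \emph{Stability of $e^\epsilon$-Lipschitz and co-Lipschitz maps in Gromov--Hausdorff topology}, Adv. Math. 231 (2012), 774--797.

\bibitem{XY} S. Xu and X. Yao, \emph{Margulis lemma and Hurewicz fibration theorem on Alexandrov spaces}, Commun. Contemp. Math. 24 (2022).

\bibitem{Ya} T. Yamaguchi, \emph{A convergence theorem in the geometry of Alexandrov spaces}, S\'emin. Congr. 1, Soc. Math. France, 1996, 601--642.

\end{thebibliography}

\end{document}
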